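\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\score}{\operatorname{sc}}
\newcommand{\F}{\mathcal F}\newcommand{\HH}{\mathcal H}
\title{Hypergraph Unreliability in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We approximate the all-terminal unreliability of a hypergraph of arbitrary rank in almost-linear time. For $I$ incidences and any common failure probability, relative error $\varepsilon$ is achieved in time $I\varepsilon^{-2}$, up to a factor subpolynomial in the input length and $1/\varepsilon$. The previous best algorithm, Zheng's recent approximation scheme, makes on the order of $n^4m^2\varepsilon^{-3}$ passes over the input. Our result extends the almost-linear algorithm of Cen, Li, and Panigrahi from graphs to hypergraphs.

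The algorithm is a branching contraction process that runs large hyperedges at about half the speed of small ones. An overlap inequality for near-minimum cuts shows that linear branching suffices until one cut carries a noticeable share of the unreliability. From that point a minimum-cut computation estimates the answer.

For unequal failure probabilities, the time remains almost linear when the logarithmic failure rates have subpolynomial ratio, and also when the logarithm of the inverse unreliability is subpolynomial. On all inputs it is almost linear in $mn$.
\end{abstract}

\section{Introduction}
The all-terminal unreliability of a network is the probability that it falls apart when its links fail independently. In a hypergraph a link may join any number of vertices. The probability is often far too small to observe by simulation, so the goal is an estimate with small relative error.

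For graphs, Karger gave the first fully polynomial randomized approximation scheme~\cite{Kar99}. For a common failure probability the running time later became quadratic~\cite{Kar20}, subquadratic~\cite{CHLP24}, and almost linear~\cite{CLP25}. These algorithms rely on the small number of near-minimum cuts, and the last two also use spanning-tree packings. Neither tool is available at unbounded rank.

For hypergraphs, Cen, Li, and Panigrahi obtained quasi-polynomial time~\cite{CLP24}, and Zheng obtained polynomial time~\cite{Zhe26}. Zheng's bound is $O(n^4m^2b^2\varepsilon^{-3})$ passes over the input for a $b$-bit failure probability. Even with exact real arithmetic, the variance bound for his estimator calls for $n^2\varepsilon^{-2}$ passes. We show that hypergraphs, like graphs, admit an almost-linear algorithm.

\subsection{The result and the input model}
The input is an explicit hypergraph with $n$ vertices, $m$ edges, and $I=\sum_e|e|$ incidences. Parallel edges are allowed. Edge $e$ fails independently with probability $p_e$, and $u$ is the probability of disconnection. After contracting edges with $p_e=0$, deleting edges with $p_e=1$, and answering trivial cases, we may assume that the input is connected, $n\ge2$, and $0<p_e<1$. Put
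\[
w_e=\ln(1/p_e),\qquad \varrho=\frac{\max_ew_e}{\min_ew_e},\qquad N=\max\{2I,\ \max_ew_e,\ 100/\varepsilon\}.
\]
For rational probabilities, $w_e$ is at most the bit length of $p_e$. We count operations on a RAM with unit-cost real arithmetic, $\exp$, $\ln$, and uniform random reals. Unlike~\cite{Zhe26}, we do not analyze bit complexity.

\begin{theorem}\label{thm:main}
Fix $\gamma>0$. Given a hypergraph of any rank, failure probabilities $p_e$, and $\varepsilon,\delta\in(0,1)$, a randomized algorithm returns $\widehat u$ with $\PP[|\widehat u-u|\le\varepsilon u]\ge1-\delta$ in time
\[
O\Bigl(N^\gamma\cdot\min\bigl\{I\varrho,\ \ I(1+\ln(1/u))^2,\ \ mn\bigr\}\cdot\varepsilon^{-2}\log(2/\delta)\Bigr).
\]
\end{theorem}

The main case is $\varrho=1$, the model of~\cite{CLP24,CLP25}. We prove it first and deduce Theorem~\ref{thm:main} in Section~\ref{sec:unequal}.

\begin{theorem}\label{thm:common}
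Fix $\gamma>0$. If all edges have the same failure probability, the same guarantee is achieved in time $O(N^\gamma I\varepsilon^{-2}\log(2/\delta))$. There is no restriction on the rank, the minimum cut, or the failure probability.
\end{theorem}

The dependence on $I$ is optimal up to the factor $N^\gamma$. For graphs, Theorem~\ref{thm:common} also sharpens the factor $\varepsilon^{-O(1)}$ of~\cite{CLP25} to $\varepsilon^{-2-\gamma}$. We do not obtain almost-linear time for all unequal probabilities; Section~\ref{sec:further} describes the remaining case.

\subsection{From overlapping cuts to an algorithm}
Random contraction that shrinks a graph by a factor $k$ may preserve a given minimum cut with probability only $k^{-2}$. Almost-linear time allows about $k$ independent attempts, rather than $k^2$.

\paragraph{Use two speeds.}
The variance created by contraction is governed by the overlap of two independent failing cuts. We prove that many near-minimum cuts cannot all overlap heavily: on average, twice their common weight on small edges, plus their common weight on large edges, is at most about the minimum cut. We therefore contract small edges almost twice as fast as large ones. The number of vertices then falls as fast as the variance grows, unless a single cut is important. In that case the minimum cut already gives a good estimate.

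\paragraph{Make the failing cut nearly minimum.}
When the minimum cut is of order $\log n$, typical failing cuts need not be nearly minimum. In the analysis, we reveal random edges until the failing cut becomes nearly minimum, apply the overlap inequality at that moment, and transfer the conclusion back to the initial state.

\paragraph{Refine a coarse estimate.}
These ideas, with a separate step for edges that cover almost all vertices, give an $N^{O(\gamma)}$-approximation. A second branching process uses that approximation to keep its population small, and achieves relative error $\varepsilon$.

\subsection{Relation to previous work}
Recursive contraction is due to Karger and Stein~\cite{KS96} and underlies the estimators of~\cite{Kar20,CHLP24,CLP25}. The last two papers already use, for graphs, the fact that having many near-minimum cuts lowers the variance. The continuous contraction process for hypergraphs and the bound $u\le n^2p^\lambda$, where $\lambda$ is the minimum cut, come from~\cite{CLP24}. Zheng~\cite{Zhe26} turned that bound into a sampler. Lemma~\ref{lem:hazard} is a variant of their hazard bound; we do not use Zheng's estimator.

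Our treatment of very large edges combines the enumeration in~\cite{CLP24} with the branching contractions of Fox, Panigrahi, and Zhang~\cite{FPZ23}. Lemma~\ref{lem:reduce} adapts the sparsifier of Chekuri and Xu~\cite{CX17}. Population control by splitting~\cite{KH51} and the analysis of a branching process along a size-biased path~\cite{LPP95} are classical. Our contribution is the two-speed process, the inequalities of Sections~\ref{sec:overlap} and~\ref{sec:growth} that control it, and the resulting algorithm.

\section{Cuts, exposure, and conditioning}
Fix $\gamma\in(0,1/100]$ and put
\[
\ell=\ln N,\qquad R=\lceil1/\gamma\rceil,\qquad\eta=\gamma/3.
\]
We may assume that $N$ is large in terms of $\gamma$. Constants may depend on $\gamma$, except in the exponent of $N^{O(\gamma)}$. It suffices to prove the theorems with $N^{O(\gamma)}$ in place of $N^\gamma$.

A \emph{state} $H$ is a weighted hypergraph obtained from the input by contractions and weight decreases. Loops and edges of weight zero are dropped. Write $j$ for its number of vertices, $|H|=j+\sum_e|e|$ for its size, and $\bar e$ for the set of vertices outside $e$. A \emph{cut} is a nonempty vertex set $S$ avoiding a fixed root, and cuts of a state are identified with cuts of the input. Let $\partial S$ be the set of crossing edges, $d(S)=w(\partial S)$, and $\Lambda=\min_Sd(S)$. The unreliability $u(H)$ refers to failure probabilities $e^{-w_e}$; it is zero when $j=1$. Finally, put
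\[
\Xi=\sum_ew_e\min\{|e|-1,|\bar e|\},\qquad\sigma=\Xi/j.
\]
Contractions and weight decreases never increase $\Xi$, and $\Xi\le N^2$.

The minimum cut of a hypergraph with polynomially bounded integer weights can be found in time $N^{o(1)}|H|$, with error probability $N^{-c}$ for any fixed $c$~\cite{CQ21,CKL22}. Rounding weights to multiples of $N^{-10}$ gives $\Lambda$ to within $N^{-9}$. Every use of $\Lambda$ below tolerates this error, so we ignore it. We also analyze the algorithm as if subroutines with error probability $N^{-c}$ never err, and account for them in Section~\ref{sec:fine}.

\begin{lemma}\label{lem:reduce}
Given an integer $\kappa\ge1$, in time $N^{o(1)}|H|$ one can contract $H$ to size at most $3\kappa j$ while preserving every cut that has at most $\kappa$ edges.
\end{lemma}
\begin{proof}
Ignoring weights, compute a maximum adjacency order $v_1,\dots,v_j$: each next vertex lies in the largest number of edges that meet earlier vertices. The head of an edge is its first vertex. For each $v$, list the edges that contain $v$ and have an earlier head, in order of their heads. Merge $v$ with the head of every listed edge after the first $\kappa$. Afterwards $\sum_e(|e|-1)\le\kappa j$, which gives the size bound.

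If $v$ is merged with $v_h$, intersect all edges with $\{v_1,\dots,v_h,v\}$. This sequence is a maximum adjacency order of the resulting hypergraph, in which $v$ has degree greater than $\kappa$. In such an order, the degree of the last vertex equals the minimum cut separating the last two vertices~\cite{KW96,CX17}. Thus every cut separating $v$ from $v_h$ has more than $\kappa$ edges.
\end{proof}

Give each edge an independent unit-rate Poisson process of \emph{arrivals} on $[0,w_e]$. The edge fails if it has no arrival, and a cut fails if all its edges fail. To \emph{expose} an initial segment of this interval, contract $e$ if the segment contains an arrival, and otherwise subtract its length from $w_e$. Exposure may be adaptive. We write $\HH_t$ for its history.

For a nonempty family $\F$ of cuts, let $U(H)$ be the probability that some member of $\F$ that is still a cut of $H$ fails. Under exposure, $U_t=U(H_t)$ is a martingale. We also allow extra contractions that preserve $\F$. Then $U_t$ remains a martingale and $u_t=u(H_t)$ is a supermartingale.

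Let $\nu$ be the law conditioned on the failure of some member of $\F$. Let $S_*$ be the first failing member in a fixed order. In the current state, define
\[
y_e=\frac{U(H/e)}{U(H)},\qquad x_e=1-y_e,\qquad q_e=\nu[e\in\partial S_*\mid\HH_t].
\]
Put $\psi(y)=1-y+y\ln y$, with $0\ln0=0$. Then $0\le\psi(y)\le(1-y)^2$ on $[0,1]$.

\begin{lemma}\label{lem:condition}
The following hold under $\nu$.
\begin{enumerate}
\item[(a)] If $M_t\ge0$ is a $\PP$-supermartingale, then $M_t/U_t$ is a supermartingale.
\item[(b)] We have $x_e\le q_e$, and the expected number of unexposed arrivals of $e$ is $w_ey_e$.
\item[(c)] Given $\HH_t$ and $S_*$, the unexposed arrivals outside $\partial S_*$ stochastically dominate their unconditioned law.
\item[(d)] If each edge is exposed at speed $s_e$, then $\ln U_t$ has drift $\sum_es_e\psi(y_e)$, and $U_t$ has drift $U_t\sum_es_ex_e^2$.
\end{enumerate}
\end{lemma}
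\begin{proof}
On $\HH_t$, the density of $\nu$ is $U_t/U_0$. This gives (a), and shows that $e$ arrives at rate $w_ey_e$ per unit fraction of its interval. The number $x_e$ is the conditional probability that $e$ crosses every failing member of $\F$, so (b) follows. The event $S_*=S$ says that $\partial S$ has no arrival and that every earlier cut has one. The second condition is increasing, so Harris's inequality gives (c). Finally, $\partial U/\partial w_e=-x_eU$. Hence $\ln U_t$ increases at rate $\sum s_ex_e$ between arrivals, while $U_t$ is multiplied by $y_e$ at rate $s_ey_e$. This gives (d).
\end{proof}

We repeatedly use Ville's inequality: a nonnegative supermartingale exceeds $K$ times its initial value with probability at most $1/K$.

\section{A hazard bound and the lightest failing cut}
In this section, at time $t\in[0,1]$ a fraction $t$ of every edge of $H$ has been exposed. Let $j_t$, $\lambda_t$, and $\Xi_t$ be the vertex count, minimum cut, and value of $\Xi$ for the resulting quotient, computed with the \emph{initial} weights. Note that $\lambda_t$ is nondecreasing and $\lambda_0=\Lambda$.

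\begin{lemma}\label{lem:hazard}
The process $(j_t-1)^3\exp\int_0^t\bigl(\lambda_s+\Xi_s/(4j_s)\bigr)\,ds$, taken to be zero once $j_t=1$, is a supermartingale. Consequently,
\begin{equation}e^{-\Lambda}\le u\le N^3e^{-\Lambda}.\label{eq:range}\end{equation}
Moreover, if $\theta\le1$ and $\theta\sigma\ge128\ell$, then
\begin{equation}\PP[j_1\ge2\text{ and }\Xi_\theta\ge\Xi/2]\le N^{-10}u.\label{eq:progress}\end{equation}
\end{lemma}
\begin{proof}
In a quotient with $j$ vertices, put $f=(|e|-1)/(j-1)$. Contracting $e$ multiplies $j-1$ by $1-f$, and
\begin{equation}|e|/j=f+(1-f)/j,\qquad1/j\le\min\{f,1/2\}.\label{eq:f}\end{equation}
Considering $f\le1/2$ and $f\ge1/2$ separately gives
\[
1-(1-f)^3-\frac{|e|}j=(1-f)\Bigl(2f-f^2-\frac1j\Bigr)\ge\frac{\min\{f,1-f\}}4\ge\frac{\min\{|e|-1,|\bar e|\}}{4j}.
\]
Multiply by $w_e$ and sum. The average degree is at least $\lambda_t$, so the first claim follows. It gives the upper bound in~\eqref{eq:range}, and the lower bound comes from one minimum cut.

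The probability that $\Xi_\theta\ge\Xi/2$ is at most $N^3e^{-\theta\Lambda-\theta\sigma/8}$. By~\eqref{eq:range}, disconnection then has conditional probability at most $N^3e^{-(1-\theta)\Lambda}$. The product is at most $N^{-10}e^{-\Lambda}$.
\end{proof}

The next lemma allows us to restrict attention to cuts of small additive excess.

\begin{lemma}\label{lem:light}
Let $h\ge1$ be an integer and $D_h=18\cdot4^h\ell$. If $\F$ consists of the cuts of weight at most $\Lambda+D_h$, then $U\ge N^{-27/h}u/3$.
\end{lemma}
\begin{proof}
Let $\mu$ be the law conditioned on disconnection. Lemma~\ref{lem:hazard} and Jensen's inequality give
\[
\E_\mu\int_0^1\lambda_t\,dt\le\ln(N^3/u)\le\Lambda+3\ell.
\]
The intervals $[1-s,1-s/2]$ with $s=2^{-h-1},\dots,2^{-2h}$ have disjoint interiors. For one of these values, therefore, $s\,\E_\mu(\lambda_{1-s}-\Lambda)\le6\ell/h$.

Divide time into $1/s$ equal slices. The relative entropy of $\mu$ with respect to $\PP$ is $\ln(1/u)$. Han's inequality~\cite[Section 4.6]{BLM13} says that omitting a uniformly chosen coordinate of a product space with $1/s$ coordinates leaves, on average, at most a fraction $1-s$ of the relative entropy. The slices are exchangeable, so $\E_\mu\ln(u_{1-s}/u)\le(1-s)\ln(1/u)$. By~\eqref{eq:range}, $\E_\mu\ln u_{1-s}\le s(3\ell-\Lambda)$.

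Thus the nonnegative variable $Y=\ln u_{1-s}+s\lambda_{1-s}$ has mean at most $9\ell/h$. By Markov's inequality, the event $B$ that $Y\le27\ell/h$ and $\lambda_{1-s}\le\Lambda+D_h$ has $\mu(B)\ge1/3$. On $B$, a minimum cut at time $1-s$ belongs to $\F$. It fails with conditional probability $e^{-s\lambda_{1-s}}\ge N^{-27/h}u_{1-s}$. Hence
\[
U\ge N^{-27/h}\,\E[\mathbf1_Bu_{1-s}]=N^{-27/h}u\,\mu(B).\qedhere
\]
\end{proof}

Write $(1-\theta)H$ for $H$ with all weights multiplied by $1-\theta$, where $\theta\le1/2$. Apply the lemma to this state with $h=R$. Each cut in the resulting family has weight at most $\Lambda+2D_R$ in $H$. It therefore avoids the remaining arrivals with probability at least $e^{-\theta(\Lambda+2D_R)}$, and so
\begin{equation}u((1-\theta)H)\le3N^{27\gamma}e^{\theta(\Lambda+2D_R)}u(H).\label{eq:scale}\end{equation}

\section{The overlap of near-minimum cuts}\label{sec:overlap}
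Label the edges \emph{small} or \emph{large}, so that every small edge has at most $R$ vertices. Unless stated otherwise, all edges with at most $R$ vertices are labeled small.

\begin{lemma}[Overlap bound]\label{lem:overlap}
For every $\zeta\in(0,1)$ there is $M=M(R,\zeta)$ with the following property. Any $M$ distinct cuts of weight at most $\Lambda+D$ contain a nonempty subfamily such that, with $z_e$ the fraction of its members crossed by $e$,
\[
(2-\zeta)\sum_{e\text{ small}}w_ez_e^2+\sum_{e\text{ large}}w_ez_e^2\le\Lambda+2^{R+1}D.
\]
\end{lemma}
\begin{proof}
Let $k=\lceil2^{R+1}/\zeta\rceil$. By Ramsey's theorem, for large $M$ there are $k$ cuts that are pairwise nested, pairwise disjoint, or pairwise crossing. For this subfamily put
\[
c_e=kz_e,\qquad K=\sum_{\text{small}}w_ez_e^2,\qquad P=\sum_ew_ez_e(1-z_e).
\]
Then $\sum_{\text{small}}w_ez_e\le K+P$ and $\sum_ew_ez_e\le\Lambda+D$. We claim that
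\begin{equation}K\le P+2^RD+(2^R/k)(K+P).\label{eq:kernel}\end{equation}

In the nested and disjoint cases, the cuts divide the vertices into $k+1$ nonempty parts. An edge with $c_e=0$ lies in one part. Any other edge meets at most $\min\{c_e+1,|e|\}$ parts. For such an edge, $c_e+1\le(k+1)z_e+kz_e(1-z_e)$. If it is small, then also
\[
\min\{c_e+1,|e|\}\le c_e+1-z_e(c_e-R).
\]
Every part has boundary weight at least $\Lambda$. Summing over the parts gives
\[
(k+1)\Lambda\le(k+1)(\Lambda+D)+kP-kK+R(K+P),
\]
which implies~\eqref{eq:kernel}.

In the crossing case, take two members $S,S'$. Every edge contributes at least as much to $d(S)+d(S')$ as to $d(S\setminus S')+d(S'\setminus S)$. An edge crossing both cuts with $e\cap S=e\cap S'$ contributes $2w_e$ to the first sum and nothing to the second. The first sum is at most $2\Lambda+2D$ and the second is at least $2\Lambda$, so these edges have total weight at most $D$. By Cauchy--Schwarz, a small edge has this property for at least $2^{-R}c_e^2-c_e$ ordered pairs of distinct members. Hence $2^{-R}k^2K-k(K+P)\le k^2D$, and~\eqref{eq:kernel} holds again.

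By the choice of $k$, \eqref{eq:kernel} gives $(1-\zeta)K\le P+2^RD$. Add $\sum_ew_ez_e^2$ to both sides.
\end{proof}

We use the lemma in a linearized form. Given affine functions $f_e$ with $f_e(z)\le z^2$ on $[0,1]$, define the \emph{score}
\[
\score(S)=(2-\zeta)\sum_{\text{small}}w_ef_e(\mathbf1_{e\in\partial S})+\sum_{\text{large}}w_ef_e(\mathbf1_{e\in\partial S}).
\]
Call $S$ \emph{exceptional} if $d(S)\le\Lambda+D$ and $\score(S)>\Lambda+2^{R+1}D$. Averaging the score over the subfamily in Lemma~\ref{lem:overlap} shows that \emph{there are fewer than $M$ exceptional cuts}.

\section{Growth of the conditional unreliability}\label{sec:growth}
Put $\rho_e=2-\eta$ for small edges and $\rho_e=1$ for large edges. We bound the drifts in Lemma~\ref{lem:condition}(d) for the speeds $\rho_ew_e$. The first bound is useful when the excess of $S_*$ is negligible.

\begin{proposition}\label{prop:direct}
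There are constants $\beta,C>0$ with the following property. If a random cut $S$ takes no value with probability above $\beta$, and $q_e=\PP[e\in\partial S]$, then
\[
\sum_e\rho_ew_eq_e^2\le\Lambda+C\,(\E d(S)-\Lambda).
\]
\end{proposition}
\begin{proof}
Use scores with $\zeta=\eta/2$, $f_e(z)=2q_ez-q_e^2$, and $D=64(\E d(S)-\Lambda)/\eta$. Take $\beta=\eta/(64M)$. Define $K$ and $P$ as above, with $q_e$ in place of $z_e$.

With probability at least $1-\eta/32$, the cut $S$ has weight at most $\Lambda+D$ and is not exceptional. In that case $\score(S)\le d(S)+2^{R+1}D$. In every case $\score(S)\le d(S)+4(K+P)$. Taking expectations gives
\[
(1-\eta/2)K\le P+2^{R+1}D+(\eta/8)(K+P).
\]
Thus $(1-\eta)K\le P+2^{R+1}D$. Add $\sum_ew_eq_e^2$ to both sides.
\end{proof}

When $\Lambda$ is of order $\ell$, the excess can be comparable to $\Lambda$. The second bound has an error that is only logarithmic in the cut weights.

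\begin{proposition}\label{prop:entropy}
Let $W$ be a sufficiently large integer. Suppose that every cut in $\F$ has weight at most $W$, that $u\le W^6U$, and that $e^{-\Lambda}\le W^{-30}U$. Then
\[
\sum_e\rho_ew_e\psi(y_e)\le\ln(1/U)+O(\ln W).
\]
\end{proposition}
\begin{proof}
All probabilities are under $\nu$. Throughout the proof, $x_e$, $y_e$, and the labels refer to the initial state, and loops are kept. We have $\sum_ew_ex_e\le\E d(S_*)\le W$. Let $X$ be the set of small edges with $x_e\ge1/W$. Then $w(X)\le W^2$, and the other small edges contribute at most $2$ to the left side.

Expose all edges outside $X$ in $W$ equal steps, giving states $H_0,\dots,H_W$. To a segment of $e$ with length $z$ and $a$ arrivals, assign the value $zx_e+a\ln y_e$. The exponential of this value has $\PP$-expectation one. Let $A_i$ be the total value of the segments of large edges exposed in the first $i$ steps. Let $A'$ be the total value of the full intervals of $X$. By Lemma~\ref{lem:condition}(b),
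\begin{equation}\sum_e\rho_ew_e\psi(y_e)\le2+\E[A_W+(2-\eta)A'].\label{eq:linear}\end{equation}

Define the score $\score_i$ in $H_i$ using $\zeta=\eta$ and $D=37\ln W$. Take $f_e(z)=x_e+(1-z)\ln y_e$ for large edges and edges of $X$, and $f_e=0$ otherwise. These functions are admissible, since maximizing over $y_e$ gives $f_e(z)\le\psi(1-z)\le z^2$. (An edge with $y_e=0$ crosses every cut of $\F$, and we only score those cuts.) Since $\ln y_e\le0$, Lemma~\ref{lem:condition}(c) gives
\begin{equation}\E[A_W-A_i+(2-\eta)A'\mid\HH_i,S_*]\le\score_i(S_*).\label{eq:future}\end{equation}

For a cut $S$ of $H_i$, put $r_i(S)=e^{-d_i(S)}/U_i$. This is an upper bound on $\nu[S_*=S\mid\HH_i]$. Let $\tau$ be the first $i$ with $r_i(S_*)>W^{-30}$, or $\infty$ if there is none. By hypothesis $\tau\ge1$. Define
\[
Z=\begin{cases}A_\tau+\score_\tau(S_*),&\tau<\infty,\\A_W+(2-\eta)A',&\tau=\infty.\end{cases}
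\]
The event $\tau=i$ is determined by $\HH_i$ and $S_*$. Hence~\eqref{eq:future} shows that the expectation in~\eqref{eq:linear} is at most $\E Z$. Also $Z\le3W$ always. It remains to show that $Z\le\ln(1/U)+O(\ln W)$ with probability $1-O(1/W)$.

The following statements all hold with probability $1-O(1/W)$.
\begin{enumerate}
\item[(i)] For all $i$, we have $U_i\ge W^{-2}U_{i-1}$ and $u_i\le W^7U_i$.
\item[(ii)] For all $i$, we have $A_i\le\ln(U_i/U)+\ln W$. Also $A'\le\ln(1/U_W)+\ln W$.
\item[(iii)] There is no $i$ for which $S_*$ is exceptional in $H_i$ and $r_i(S_*)\le eW^{-28}$.
\item[(iv)] If $\Lambda_W>20\ln W$, then $r_W(S_*)>W^{-30}$.
\end{enumerate}
Statements (i) and (ii) follow from Lemma~\ref{lem:condition}(a) and the inequalities of Ville and Markov. Statement (iii) fails with probability at most $(W+1)MeW^{-28}$.

For (iv), the state $H_W$ has only the edges of $X$. If $\Lambda_W>20\ln W$, it therefore has at most $RW^2$ vertices. A weighted hypergraph with $j$ vertices and rank at most $R$ has $O(2^{aR}j^{2a})$ cuts of weight at most $a$ times the minimum, for integers $a\ge1$~\cite{KK15}. Here this number is at most $W^{5a}$, so
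\[
\sum_Se^{-d_W(S)/2}\le\sum_{a\ge1}W^{5(a+1)}e^{-a\Lambda_W/2}\le2W^{10}e^{-\Lambda_W/2}.
\]
If $u_W\le W^7U_W$, the conditional probability that $r_W(S_*)\le W^{-30}$ is thus at most
\[
W^{-15}\sum_S\sqrt{r_W(S)}\le2W^{-5}\sqrt{u_W/U_W}\le1/W.
\]

Now assume (i)--(iv), and first let $\tau<\infty$. One step lowers the weight of $S_*$ by at most $1$, so $r_\tau(S_*)\le eW^2r_{\tau-1}(S_*)\le eW^{-28}$. By (iii), $S_*$ is not exceptional in $H_\tau$. On the other hand,
\[
\Lambda_\tau\le d_\tau(S_*)<\ln(1/U_\tau)+30\ln W\le\ln(1/u_\tau)+D\le\Lambda_\tau+D.
\]
Therefore $\score_\tau(S_*)\le\Lambda_\tau+2^{R+1}D\le\ln(1/U_\tau)+O(\ln W)$. Adding the bound on $A_\tau$ from (ii) gives the required bound on $Z$.

If $\tau=\infty$, then (iv) and (i) give $\ln(1/U_W)\le27\ln W$. By (ii), $A'\le28\ln W$ and $A_W\le\ln(1/U)+\ln W$, so the bound holds again.
\end{proof}

\section{A branching contraction process}
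Consider a Markov chain of pairs $(H_i,\alpha_i)$ with $\alpha_0=1$ and $\alpha_i>0$. The states evolve by exposure and by contractions preserving $\F$. The chain may carry auxiliary data and may terminate. In its \emph{branching version}, the children of a particle form a Poisson process whose intensity is the transition law multiplied by $\alpha_i/\alpha_{i+1}$. Particles with one vertex are discarded. By induction, for nonnegative functions $F$ of the line of descent,
\begin{equation}\E\sum_{v\text{ in generation }i}F(v)=\E[F/\alpha_i],\label{eq:many}\end{equation}
where the right side refers to the chain.

Let $Y$ be a sum of nonnegative contributions from generations at most $T$, each determined by its line of descent. Let $\phi(v)$ be the conditional expected contribution of $v$ and its descendants. Applying the variance formula for Poisson sums at each generation gives
\begin{equation}\Var Y=\E\sum_{v\ne\text{root}}\phi(v)^2\le T\,(\sup\phi)\,\E Y.\label{eq:variance}\end{equation}

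A \emph{coarse estimate} for $H$ is a number in $[N^{-O(\gamma)}u(H),u(H)]$.

\begin{lemma}\label{lem:tree}
Suppose that $U_0\ge N^{-O(\gamma)}u_0$, that the chain has at most $T=N^{o(1)}$ transitions, and that each particle has a computable value $0\le V\le u(H)$. Suppose also that, with $\nu$-probability at least $N^{-\gamma}$, some generation $i$ satisfies
\[
V_i\ge N^{-O(\gamma)}U_i\qquad\text{and}\qquad\alpha_{i'}U_{i'}\le N^\gamma U_0\ \text{ for all }i'\le i.
\]
Then $N^{O(\gamma)}$ runs of the branching version give a coarse estimate for $H_0$, with error probability $N^{-c}$ for any fixed $c$.
\end{lemma}
\begin{proof}
Let $Z=\sum_v\alpha_vV_v$ over all particles. By~\eqref{eq:many}, $\E Z\le(T+1)u_0$. Let $Y$ be the sum of $\alpha U$ over particles that are the first on their line to satisfy the displayed conditions. Then $Z\ge N^{-O(\gamma)}Y$ and $\E Y\ge N^{-\gamma}U_0$. Since $U$ is a martingale, $\phi\le N^\gamma U_0$.

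By~\eqref{eq:variance}, the average of $Y$ over $\lceil N^{3\gamma}\rceil$ runs is at least $\E Y/2$ with probability at least $0.9$. The average of $Z$ is at most $10(T+1)u_0$ with probability at least $0.9$. Divide the latter average by $10(T+1)$ and take the median of $O(\ell)$ repetitions.
\end{proof}

Our chains use two kinds of moves.

\begin{definition}
A \emph{round} has a duration $\theta\le\eta$ and a set $G$ of frozen edges. Put $b=\max\{0,\Lambda-w(G)\}$, computed at its start. At time $t$, each edge outside $G$ is exposed at speed $\rho_ew_e$, using its current size and weight. Meanwhile $\ln\alpha$ decreases at rate $b_t=be^{-t}$. The round is divided into $\max\{1,\lceil b\theta\rceil\}$ transitions of equal duration.
\end{definition}

Each transition has at most $e$ children in expectation. A child is simulated in time $N^{o(1)}|H|$. Keep the arrival times in a priority queue, and maintain edge sizes by merging smaller incidence sets into larger ones. Each edge changes its label at most once.

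\begin{lemma}\label{lem:round}
During a round, $(j_t-1)^{1+\gamma}/\alpha_t$ is a $\PP$-supermartingale.
\end{lemma}
\begin{proof}
Let $w^0$ be the weights at the start. At all times, each vertex has $w^0$-degree at least $b$ in edges outside $G$. With $f$ as in~\eqref{eq:f}, an arrival of $e$ removes a fraction
\[
1-(1-f)^{1+\gamma}\ge f+\gamma f(1-f)
\]
of $(j-1)^{1+\gamma}$.

A large edge has speed $e^{-t}w_e^0$ and satisfies $\gamma f\ge1/j$. By~\eqref{eq:f}, the fraction it removes is at least $|e|/j$. A small edge has speed at least $(2-\eta)e^{-2t}w_e^0\ge(2-\gamma)e^{-t}w_e^0$, and
\[
(2-\gamma)\bigl(f+\gamma f(1-f)\bigr)\ge f+f(1-f)\ge|e|/j.
\]
The total relative decay rate is therefore at least $e^{-t}\sum_{e\notin G}w_e^0|e|/j\ge b_t$.
\end{proof}

\begin{definition}
A \emph{probe} with threshold $r\ge2$ and fraction $\theta\le1$ is a single transition. Let $G=\{e:|\bar e|<j/r\}=\{e_1,\dots,e_k\}$. Expose a fraction $\theta$ of each $e_i$ in turn, stopping at the first arrival. If it belongs to $e_i$, multiply $\alpha$ by $\exp(-\theta\sum_{i'<i}w_{e_{i'}})$; this is a \emph{side outcome}. If there is no arrival, multiply $\alpha$ by $e^{-\theta w(G)}$; this is the \emph{main outcome}.
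\end{definition}

The factor applied to $\alpha$ is the probability of the failures observed. So \emph{a probe never increases $\alpha U$}. The main child has intensity $1$, and side child $i$ has intensity at most $\theta w_{e_i}$. A side outcome has $|\bar e_i|+1$ vertices, so it at least halves $j-1$. The definition of $\Xi$ gives
\begin{equation}\sum_{e\in G}w_e|\bar e|\le\Xi,\qquad\sum_{e\notin G}w_e|e|\le r\Xi,\qquad\Lambda\le w(G)+r\sigma.\label{eq:giant}\end{equation}

We measure cost in one of two modes. In \emph{balanced mode}, the input weights are within a factor $2$ of each other and $\|H\|=|H|$. Every state that we probe or pass to an estimation subroutine will then have weights within a factor $8$. In \emph{general mode}, weights are arbitrary and $\|H\|=(m+1)j$.

\begin{lemma}\label{lem:probe}
The expected sum of $(j'-1)^{1+\gamma}$ over the side children $H'$ of a probe is at most $\theta\sigma r^{-\gamma}j^{1+\gamma}$. The expected time to create all children, and the expected sum of $\|H'\|$ over them, are $O((1+r\theta\sigma)\|H\|)$.
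\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:giant}. We build side child $i$ by scanning the incidence lists of the vertices in $\bar e_i$. In general mode this costs $O(m|\bar e_i|)$, and~\eqref{eq:giant} applies again.

In balanced mode, let $c_v$ be the weight of the edges of $G$ that miss $v$. Let $a_v$ be the number of edges outside $G$ that contain $v$. We have $\sum_vc_v\le\Xi$, $c_v\le|G|\max w$, and $\sum_va_v\le r\Xi/\min w$. Apart from an $O(|H|)$ setup, the expected cost is thus of order
\[
\theta\sum_vc_v(|G|+a_v)\le(1+8r)\,\theta\sigma\,|G|j.
\]
Finally, $|G|j\le2|H|$.
\end{proof}

\section{A coarse estimate}
If $\Lambda\le1$, then $e^{-\Lambda}$ is a coarse estimate, so assume $\Lambda>1$. Both procedures in this section take $\F$ to be the cuts of weight at most $\Lambda+D_h$ in their input $H$, for some $h$ with $D_h=N^{o(1)}$.

In balanced mode, put $\kappa=\lceil(\Lambda+D_h)/\min w\rceil$. We apply Lemma~\ref{lem:reduce} to the input and to every new state, except the main outcome of a probe. These contractions preserve $\F$, and they only help in Lemma~\ref{lem:round}. Since $j\Lambda\le|H|\max w$, we have $\kappa j\le N^{o(1)}\|H\|$. In general mode, put $\kappa=m+1$ and make no extra contractions.

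In either mode, a particle that had $j'$ vertices before its reduction has $\|\cdot\|\le3\kappa j'$ afterwards. The main outcome of a probe is no larger than its parent. Hence a run takes expected time $N^{O(\gamma)}\|H\|$ provided that the expected sum of the numbers $j'$ over all particles is $N^{O(\gamma)}j$.

\subsection{Small minimum cuts}
\begin{proposition}\label{prop:small}
If $\Lambda\le\exp(\ell^{1/3})$, a coarse estimate can be computed in expected time $N^{O(\gamma)}\|H\|$, with error probability $N^{-c}$ for any fixed $c$.
\end{proposition}
\begin{proof}
Take $h=\lceil\sqrt\ell\,\rceil$ and $W=\lceil e^{30\sqrt\ell}\rceil=N^{o(1)}$. All cuts of $\F$ have weight at most $W$, and $u_0\le WU_0$ by Lemma~\ref{lem:light}. Run $T=\lceil W\ln W\rceil$ rounds of duration $1/W$ with no frozen edges. Terminate a particle if its minimum cut exceeds $W$; this never happens under $\nu$. Each round is one transition, and each particle has value $V=e^{-\Lambda}$. Lemma~\ref{lem:round} and~\eqref{eq:many} give the time bound.

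We verify the hypothesis of Lemma~\ref{lem:tree} under $\nu$. Put $X_t=\ln(\alpha_tU_t/U_0)$ and $L_t=\ln(1/U_t)$. Let $\Lambda^0$ and $U^0$ denote the values at the start of the current round. Stop at the first time $\tau$ at which one of the following occurs.
\begin{enumerate}
\item[(S)] At a generation, $e^{-\Lambda}\ge W^{-37}U$.
\item[(X)] The process $X_t$ reaches $\gamma\ell$. It has no upward jumps.
\item[(B)] Either $u_t>W^6U_t$ or $U_t<W^{-6}U^0$.
\end{enumerate}
After $T$ rounds, $S_*$ has weight at most $1$, so we stop by then. By Ville's inequality, (B) has probability at most $W^{-5}+TW^{-6}\le W^{-4}$.

Before $\tau$ we have $\Lambda_t\ge\Lambda^0-2$, and hence $e^{-\Lambda_t}\le W^{-30}U_t$. Proposition~\ref{prop:entropy} therefore bounds the drift $g_t$ of $\ln U_t$ by $L_t+O(\ln W)$. Also
\[
L_t\le\Lambda^0+12\ln W,\qquad b_t\ge\Lambda^0-1,\qquad\Lambda^0\ge37\ln W.
\]
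So $g_t-b_t\le C'\ln W$ for a constant $C'$. Whenever $g_t>b_t$, we also have $g_t\ge(1+L_t)/2$. By concavity, $\ln(1+L_t)$ has drift at most $-g_t/(1+L_t)$. It follows that
\[
X_t+2C'\ln W\cdot\ln(1+L_t)
\]
is a supermartingale up to $\tau$. Since $L_0\le\Lambda$, we obtain $\E X_\tau=O(\ell^{5/6})$.

We always have $X_\tau\ge-W-T\ge-W^2$. If $\pi$ is the probability of not stopping by (X), then
\[
(1-\pi)\gamma\ell-\pi W^2\le O(\ell^{5/6}).
\]
Thus $\pi\ge W^{-2}$. We stop by (S) with probability at least $W^{-3}\ge N^{-\gamma}$, as required.
\end{proof}

\subsection{Arbitrary minimum cuts}
\begin{proposition}\label{prop:coarse}
Proposition~\ref{prop:small} holds without the restriction on $\Lambda$, provided that in balanced mode the weights are within a factor $4$ of each other.
\end{proposition}
\begin{proof}
Take $h=R$, so that $D_h=O(\ell)$ and $u_0\le3N^{27\gamma}U_0\le NU_0$. Put $r=\ell^{8/\gamma}$. The chain consists of at most $6\ell$ \emph{epochs}. An epoch applies the first relevant rule below to its initial state.
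\begin{enumerate}
\item If $\Lambda\le\exp(\ell^{1/3})$, terminate. The value $V$ is the estimate from Proposition~\ref{prop:small}.
\item If $\sigma\le\ell^6$, probe with threshold $r$ and fraction $1$.
\item Otherwise, probe with threshold $r$ and fraction $\ell^3/\sigma$. On the main outcome, follow with a round of duration $256\ell/\sigma$ in which the probed set $G$ is frozen.
\end{enumerate}
All other particles have value $V=e^{-\Lambda}$.

\paragraph{Running time.}
By~\eqref{eq:giant}, each round has $b\le r\sigma$, so the chain has polylogarithmically many transitions. Over all epochs, the weight of a surviving edge falls by a factor of at most $2$. Every probe has $\theta\sigma\le\ell^6$. By Lemma~\ref{lem:probe}, it multiplies the expected sum of $(j-1)^{1+\gamma}$ by at most $1+4\ell^{-2}$. Rounds do not increase this sum. This gives the time bound, including the calls to Proposition~\ref{prop:small}.

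\paragraph{Termination.}
A side outcome halves $j-1$. After the main outcome of Rule 2, the minimum cut is at most $r\ell^6$, so Rule 1 applies next. The main outcome of Rule 3 and its round expose at least a fraction $128\ell/\sigma$ of every edge. By~\eqref{eq:progress}, the $\nu$-probability that a given such epoch fails to halve $\Xi$ is at most $N^{-10}u_0/U_0\le N^{-9}$. As $1\le\Xi\le N^2$ in Rule 3, the chain reaches Rule 1 within $6\ell$ epochs with $\nu$-probability $1-o(1)$.

\paragraph{Growth.}
Work under $\nu$, and take $\beta,C$ from Proposition~\ref{prop:direct}. Stop when Rule 1 applies, or at the first generation with $e^{-\Lambda}\ge\beta U/2$. In both cases $V\ge N^{-O(\gamma)}U$.

By Lemma~\ref{lem:condition}, $\ln(u_t/U_t)$ is a supermartingale. The process $d_t(S_*)+\ln U_t$ has nonpositive expected drift, because $\psi(y_e)\le q_e$. Since $\Lambda_t\ge-\ln u_t$, at every stopping time we have
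\begin{equation}\E[d_t(S_*)-\Lambda_t]\le\E[d_t(S_*)+\ln u_t]\le D_R+3\ell=O(\ell).\label{eq:excess}\end{equation}

Consider a round. Let $d^0$ and $\Lambda^0$ refer to its initial state, and let $c(S)=w(G\setminus\partial S)$ in that state. Put
\[
\xi_t=\E[d^0(S_*)-\Lambda^0+c(S_*)\mid\HH_t],\qquad\chi_t=\E[d_t(S_*)-\Lambda_t\mid\HH_t].
\]
The edges of $\partial S_*$ outside $G$ initially have weight $d^0(S_*)-w(G)+c(S_*)$. Hence
\[
\sum_{e\notin G}w_eq_e\le b_t+\xi_t,\qquad\sum_{e\in G}w_e(1-q_e)\le\xi_t.
\]
The relative drift of $U_t$ is $g_t=\sum_{e\notin G}\rho_ew_ex_e^2\le\sum_{e\notin G}\rho_ew_eq_e^2$. In particular, $g_t\le2b_t+2\xi_t$.

Call time $t$ \emph{concentrated} if some cut equals $S_*$ with conditional probability above $\beta$. At all other times, Proposition~\ref{prop:direct} and $\Lambda_t\le\sum_ew_eq_e$ give
\[
g_t\le\sum_{e\notin G}w_eq_e+\sum_{e\in G}w_eq_e(1-q_e)+C\chi_t\le b_t+2\xi_t+C\chi_t.
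\]
Thus in all cases
\begin{equation}\max\{0,g_t-b_t\}\le2\xi_t+C\chi_t+b_t\mathbf1_{\{t\text{ concentrated}\}}.\label{eq:error}\end{equation}

Let $J_t$ be the integral of the left side over all rounds so far. We claim that $\E J=O(1)$ when we stop. A round lasts at most $256\ell^{-5}$. By~\eqref{eq:excess}, the terms $\chi_t$ and $d^0(S_*)-\Lambda^0$ contribute $o(1)$ over all rounds.

Given $S_*$, Lemma~\ref{lem:condition}(c) shows that the preceding probe has its main outcome with probability at most $\exp(-c(S_*)\ell^3/\sigma)$. So the expectation of $c(S_*)$ times the indicator of that outcome is at most $\sigma/\ell^3$. This term contributes $O(\ell^{-2})$ per round.

For the last term of~\eqref{eq:error}, the integral of $b_t$ over one transition is at most $1$. Suppose that the conditional probability of $S_*=S$ exceeds $\beta$ during a transition. This probability is a bounded martingale, so with probability at least $\beta/2$ it is at least $\beta/2$ at the end of the transition. Then $e^{-\Lambda}\ge e^{-d(S)}\ge\beta U/2$, and we stop. The expected number of transitions containing a concentrated time is therefore at most $2/\beta$. This proves the claim.

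Probes do not increase $\alpha U$, so $\alpha_tU_te^{-J_t}$ is a supermartingale. By the inequalities of Ville and Markov, with probability at least $1/2$ we stop with $\alpha U\le N^\gamma U_0$ throughout. Lemma~\ref{lem:tree} now applies.
\end{proof}

\section{Relative accuracy and confidence}\label{sec:fine}
\begin{proposition}\label{prop:fine}
In either mode, in expected time $N^{O(\gamma)}\|H\|$ one can sample $Y\ge0$ with
\[
|\E Y-u|\le2u/N,\qquad\E Y^2\le N^{O(\gamma)}u^2.
\]
\end{proposition}
\begin{proof}
Let $\F$ contain all cuts, so that $U=u$. Write $\widetilde u$ for the coarse estimates of Proposition~\ref{prop:coarse}, and condition on the estimate $\widetilde u_0$ for the input.

A state with $j\ge2$ and $\Xi\le1/N$ is terminal. Its edges with $\bar e\ne\varnothing$ have total weight at most $1/N$. Hence $V=\exp(-w(\{e:\bar e=\varnothing\}))$ lies between $u(H)$ and $e^{1/N}u(H)$. The particle contributes $\alpha V$ to $Y$.

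From any other state, put $\theta=1/(2\sigma+2D_R)$ and make the following transition.
\begin{enumerate}
\item Probe with threshold $2$ and fraction $\theta$. On the main outcome, also expose a fraction $\theta$ of every edge outside $G$. Call the result $H'$.
\item Divide $\alpha$ by $k=\lceil9N^{27\gamma}\rceil$.
\item Replace $\alpha$ by $\max\{\alpha,\widetilde u_0/\widetilde u(H')\}$.
\end{enumerate}
In the branching version, Step 2 multiplies the intensity by $k$, and Step 3 is implemented by independent thinning. A line of descent has at most $\log_2N$ side outcomes, and only these change ratios of weights. Since $\theta\le1/(144\ell)$, the ratios stay below $4$ in balanced mode.

A side outcome does not increase $\alpha u$. By~\eqref{eq:scale} and~\eqref{eq:giant}, the main outcome multiplies it by at most
\[
3N^{27\gamma}e^{\theta(\Lambda-w(G)+2D_R)}\le3eN^{27\gamma}\le k.
\]
By induction, every particle satisfies $\alpha u(H)\le N^{O(\gamma)}u_0$. By~\eqref{eq:many} and Step 3, each later generation has expected size
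\[
\E[1/\alpha_i]\le\E[u(H_i)]/\widetilde u_0\le N^{O(\gamma)}.
\]
Lemma~\ref{lem:probe} and Proposition~\ref{prop:coarse} bound the expected work per particle by $N^{O(\gamma)}\|H_0\|$.

It remains to bound the number of generations. Consider a block of $c\ell$ transitions, for a large constant $c$, starting with $\sigma=\sigma_0$. Suppose that $j-1$ does not halve in the block. Then all outcomes are main outcomes and $\sigma\le2\sigma_0$ throughout. The block therefore exposes at least a fraction $\min\{1/2,128\ell/\sigma_0\}$ of every edge. This halves $\Xi$, either directly or by~\eqref{eq:progress}, except with $\nu$-probability at most $N^{-10}$.

Before termination, $(j-1)\Xi$ lies in $[1/N,N^3]$. So the chain terminates within $T=O(\ell^2)$ transitions, except with $\nu$-probability at most $N^{-9}$. We run only $T$ generations. By~\eqref{eq:many}, $(1-N^{-9})u_0\le\E Y\le e^{1/N}u_0$. Equation~\eqref{eq:variance} gives the second-moment bound.
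\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Use balanced mode, so that $\|H\|\le2I$. Average $N^{O(\gamma)}\varepsilon^{-2}$ independent samples of $Y$. The bias is at most $\varepsilon u/50$, so by Chebyshev's inequality the average is within $\varepsilon u$ of $u$ with probability at least $0.9$. The expected number of subroutine calls is $N^{O(1)}$. Choosing $c$ large makes the probability that any call errs smaller than $0.05$.

Abort the computation, returning $0$, if it exceeds $20$ times its expected-time bound. It then has the required worst-case running time and succeeds with probability at least $0.8$. Return the median of $O(\log(2/\delta))$ repetitions.
\end{proof}

\section{Unequal failure probabilities}\label{sec:unequal}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We give three procedures and use the one for which $I\varrho$, $I(1+\Lambda)^2$, or $mn$ is smallest. For this choice and the time cutoff, a deterministic near-linear-time $3$-approximation of $\Lambda$ suffices~\cite{CX17}. By~\eqref{eq:range}, $\Lambda\le\ln(1/u)+3\ell$. Since $mn\le N^2$, the instances constructed below have size $N^{O(1)}$, and we run the algorithm with $N$ replaced by a fixed power of $N$.

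For the bound $mn$, use Proposition~\ref{prop:fine} in general mode.

For the bound $I\varrho$, replace each edge by $\lceil w_e/\min w\rceil$ parallel edges that share its weight equally. This preserves $u$, gives at most $2I\varrho$ incidences, and permits balanced mode.

For the remaining bound, first lower all weights to at most $\Lambda+4\ell$. This preserves $\Lambda$ and increases $u$ by at most $me^{-\Lambda-4\ell}\le u/N^3$. Put $\theta=1/(\Lambda+2D_R)$. Form $H'$ by replacing each edge with a Poisson number of parallel copies, with mean $w_e/\theta$. Each copy fails with probability $1-\theta$. The surviving copies of $e$ then have a Poisson count with mean $w_e$, so $\E u(H')=u$.

Take two conditionally independent failure patterns of $H'$. The copies of $e$ that survive only in the second pattern have a Poisson count with mean $(1-\theta)w_e$, independent of the first pattern. If both patterns are disconnected, then these copies also form a disconnected hypergraph. By~\eqref{eq:scale},
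\[
\E u(H')^2\le u(H)\,u((1-\theta)H)\le3eN^{27\gamma}u^2.
\]
The expected size of $H'$ is $N^{o(1)}I(1+\Lambda)^2$. It has more than $N^4$ edges with probability at most $e^{-N}$, and we count that event as a subroutine error. Apply Proposition~\ref{prop:fine} in balanced mode to a fresh $H'$ for each sample. The resulting estimator has relative bias at most $3/N$ and relative second moment $N^{O(\gamma)}$.

In all three cases, amplification proceeds as in the proof of Theorem~\ref{thm:common}.
\end{proof}

\section{Further directions}\label{sec:further}
The natural remaining goal is almost-linear time for arbitrary unequal probabilities. Theorem~\ref{thm:main} leaves this open only when $\varrho$ and $\ln(1/u)$ are both polynomially large and $mn$ is polynomially larger than $I$. Our probabilistic estimates hold for all weights, and the obstacle is the cost of a particle. A near-minimum cut may contain many light edges, so Lemma~\ref{lem:reduce} need not shrink the edge list along with the vertex set. One would want a sparsifier that preserves the relevant cut weights up to a small additive error.

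It is also open whether the factor $N^\gamma$ can be replaced by a polylogarithmic number of maximum-flow computations. Our proof loses more than this in Lemma~\ref{lem:light} and in the Ramsey argument of Lemma~\ref{lem:overlap}.

\begin{thebibliography}{CHLP24}
\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[CHLP24]{CHLP24} R. Cen, W. He, J. Li, and D. Panigrahi. Beyond the quadratic time barrier for network unreliability. SODA 2024. arXiv:2304.06552.
\bibitem[CLP24]{CLP24} R. Cen, J. Li, and D. Panigrahi. Hypergraph unreliability in quasi-polynomial time. STOC 2024. arXiv:2403.18781.
\bibitem[CLP25]{CLP25} R. Cen, J. Li, and D. Panigrahi. Network unreliability in almost-linear time. STOC 2025. arXiv:2503.23526.
\bibitem[CQ21]{CQ21} C. Chekuri and K. Quanrud. Isolating cuts, (bi-)submodularity, and faster algorithms for global connectivity problems. arXiv:2103.12908, 2021.
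\bibitem[CX17]{CX17} C. Chekuri and C. Xu. Computing minimum cuts in hypergraphs. SODA 2017. arXiv:1607.08682.
\bibitem[CKL+22]{CKL22} L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, and S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.
\bibitem[FPZ23]{FPZ23} K. Fox, D. Panigrahi, and F. Zhang. Minimum cut and minimum $k$-cut in hypergraphs via branching contractions. \emph{ACM Trans. Algorithms} 19(2), 2023.
\bibitem[KH51]{KH51} H. Kahn and T. E. Harris. Estimation of particle transmission by random sampling. \emph{National Bureau of Standards Applied Mathematics Series} 12, 1951.
\bibitem[Kar99]{Kar99} D. R. Karger. A randomized fully polynomial time approximation scheme for the all-terminal network reliability problem. \emph{SIAM J. Comput.} 29(2), 1999.
\bibitem[Kar20]{Kar20} D. R. Karger. A phase transition and a quadratic time unbiased estimator for network reliability. STOC 2020.
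\bibitem[KS96]{KS96} D. R. Karger and C. Stein. A new approach to the minimum cut problem. \emph{J. ACM} 43(4), 1996.
\bibitem[KW96]{KW96} R. Klimmek and F. Wagner. A simple hypergraph min cut algorithm. Technical report, Freie Universit\"at Berlin, 1996.
\bibitem[KK15]{KK15} D. Kogan and R. Krauthgamer. Sketching cuts in graphs and hypergraphs. ITCS 2015. arXiv:1409.2391.
\bibitem[LPP95]{LPP95} R. Lyons, R. Pemantle, and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23(3), 1995.
\bibitem[Zhe26]{Zhe26} Z. Zheng. A fully polynomial randomized approximation scheme for hypergraph unreliability. arXiv:2610.41714, 2026.
\end{thebibliography}
\end{document}
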